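\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\HH{\mathbb H}
\def\RR{\mathbb R}
\def\pp{\mathfrak p}
\def\nn{\mathfrak n}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{A Hurwitz bound for the number of coverings between two algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

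\begin{document}

\begin{abstract}
Let $\cX$ and $\cY$ be complex algebraic curves of genus $g\ge 2$ and $h\ge 2$. The number of non-constant maps $\cX\to\cY$ is finite by de Franchis' theorem. The known bounds on it are at least exponential in $g$, and it is an open problem whether a polynomial bound exists. We solve this problem for maps with bounded ramification, and for unramified maps we find the sharp bound. There are at most $84(g-1)$ unramified maps, and at most $42(g-1)$ when $g>h$. Both bounds are attained for infinitely many $g$, and they hold for maps with any prescribed ramification divisor. For fixed $\cY$, at most $g^{C(r+1)}$ maps have total ramification at most $r$, and for $r=0$ the best exponent valid for every $\cY$ is $1/3$. When $\cY$ varies, we show that Kani's lower bound has the right order for uniformly ramified maps.
\end{abstract}

\maketitle

\noindent{\em Keywords}: Algebraic curves, de Franchis' theorem, Hurwitz bound, arithmetic Fuchsian groups.

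\smallskip\noindent{\em Subject classifications}: 14H30, 14H37, 30F35.

\section{Introduction}
Throughout, $\cX$ and $\cY$ are smooth connected complex projective curves of genus $g\ge2$ and $h\ge 2$, and a map between curves means a non-constant morphism. For a map $f\colon\cX\to\cY$ we write $d$ for its degree, $R_f$ for its ramification divisor, and $r=\deg R_f$ for its total ramification.

When $\cX=\cY$, every map is an automorphism, and Hurwitz \cite{hu} proved that there are at most $84(g-1)$ of them. The curves attaining this bound are the Hurwitz curves; by Macbeath \cite{mac} they exist in infinitely many genera. For two arbitrary curves, de Franchis \cite{df} proved that the number of maps is finite. Explicit bounds were found by Martens \cite{mar}, Howard and Sommese \cite{hs} and Kani \cite{ka}. Tanabe \cite{ta} lowered them to $(cg)^{2g}$, and further improvements are in \cite{np,cf,ta2}. These bounds count lattice points in homology and are at least exponential in $g$. The question whether a polynomial bound holds is discussed in \cite{he,np}. A sharp bound is known for $(g,h)=(3,2)$, where all maps are unramified and their maximum number is $48$; see \cite{mm}.

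Our main result is that Hurwitz's bound itself holds for unramified maps of any degree: there are at most $84(g-1)$ unramified maps $\cX\to\cY$. For $g>h$ there are at most $42(g-1)$, with equality exactly when $\cX$ is an unramified double cover of $\cY$ and one of the two curves is a Hurwitz curve; see Theorem \ref{main}. The same bounds hold for the maps with any prescribed ramification divisor; see Theorem \ref{divisor}.

These maps do not form a group, so Hurwitz's argument does not apply to them. Their lifts to the upper half-plane form a subset of $PSL(2,\RR)$, and we show that this subset is covered by at most $d$ cosets of Fuchsian groups; see Proposition \ref{global}. By a theorem of Margulis, only arithmetic curves need to be considered. For them, the degree is distributed among the primes, and the problem at each prime is solved on the Bruhat--Tits tree; see Proposition \ref{local}. Two ideas from elsewhere enter here: Willis' scale function \cite{wi}, and the estimate of the joint displacement of a set of tree isometries by products of two of them \cite{bf}. The closest earlier work is that of Girondo, Torres-Teigell and Wolfart \cite{gtw}, who used fixed vertices in these trees to count the uniform dessins on certain Shimura curves.

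Ramified maps are treated in Section \ref{few} by an analytic method. For fixed $\cY$, at most $g^{C(r+1)}$ maps have total ramification at most $r$; see Theorem \ref{poly}. This bound is polynomial for bounded $r$, and subexponential as long as $r=o(g/\log g)$. For $r=0$ we prove the bound $g^{1/3+o(1)}$ and give an infinite family showing that $1/3$ cannot be lowered; see Theorem \ref{third} and Example \ref{congr}.

In Section \ref{severi} the target is allowed to vary. Kani \cite{ka} showed that $\cX$ may then have $\exp(c\log^2g)$ quotients of genus at least $2$. We prove a matching upper bound, with the best constant in the exponent, for uniformly ramified maps. These include all unramified maps and all Galois maps.

We do not settle the polynomial question for unrestricted ramification. When $r$ has the order of $g$, Theorem \ref{poly} gives nothing beyond the known bounds.

\section{Background and Preliminary Results}
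\subsection{Background on maps between curves}
The Riemann--Hurwitz formula for $f\colon\cX\to\cY$ reads
\begin{equation}\label{rh}
2g-2=d(2h-2)+r.
\end{equation}
In particular, $d<g$ and $r<2g$. We give both curves their metrics of curvature $-1$, and put $u_f=\log|df|$ and $J_f=|df|^2$. The Schwarz lemma gives $J_f\le1$, and the curvature equation is
\begin{equation}\label{liouville}
\Delta u_f=J_f-1+2\pi\delta_{R_f}.
\end{equation}
Here $\Delta$ is the Laplace--Beltrami operator of $\cX$, and $\delta_{R_f}$ is the sum of the Dirac masses at the points of $R_f$, counted with multiplicity.

Let $\omega_1,\dots,\omega_h$ be an orthonormal basis of the holomorphic differentials on $\cY$. By the Lefschetz formula, two distinct maps $f_1,f_2$ of degree $d$ have $2d-2\,\mathrm{Re}\sum_j\langle f_1^*\omega_j,f_2^*\omega_j\rangle$ coincidences; see \cite{fg}. This number is non-negative and $\|f_i^*\omega_j\|^2=d$, which gives the following.

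\begin{result}\label{lef}
If $f_1\ne f_2$ both have degree $d$, then $\sum_j\|f_1^*\omega_j-f_2^*\omega_j\|^2\ge 2d(h-1)$.
\end{result}

Let $\HH$ be the upper half-plane. A \emph{lattice} is a discrete subgroup $\Lambda$ of $PSL(2,\RR)$ for which $\Lambda\backslash\HH$ has finite area, denoted by $\area(\Lambda)$. The formula for the area in terms of the signature has a well known consequence.

\begin{result}\label{areas}
Every lattice has area at least $\pi/21$, with equality only for the triangle group $(2,3,7)$. The only other lattice of area at most $2\pi/21$ is the triangle group $(2,3,8)$.
\end{result}

Write $\cX=\Gamma_\cX\backslash\HH$ and $\cY=\Gamma_\cY\backslash\HH$ with torsion-free lattices, so that $\area(\Gamma_\cY)=4\pi(h-1)$. The unramified maps $\cX\to\cY$ correspond bijectively to the cosets $\Gamma_\cY\gamma$ contained in
\[
S=\{\gamma\in PSL(2,\RR)\mid \gamma\Gamma_\cX\gamma^{-1}\le\Gamma_\cY\}.
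\]
Their number is denoted by $N=N(\cX,\cY)$.

\begin{lemma}\label{cosets}
If $S\subseteq\Lambda_1\beta_1\cup\dots\cup\Lambda_\nu\beta_\nu$ with lattices $\Lambda_i$ commensurable with $\Gamma_\cY$, then
\[
N\le\sum_{i=1}^\nu\frac{4\pi(h-1)}{\area(\Lambda_i)}.
\]
In case of equality, $S$ is the whole union.
\end{lemma}
\begin{proof}
Let $\Lambda_0$ be the intersection of $\Gamma_\cY$ and all the $\Lambda_i$. Counting cosets of $\Lambda_0$ gives $N[\Gamma_\cY:\Lambda_0]\le\sum_i[\Lambda_i:\Lambda_0]$. Now use $[\Lambda:\Lambda_0]=\area(\Lambda_0)/\area(\Lambda)$.
\end{proof}

\subsection{Background on arithmetic Fuchsian groups}
Our references are \cite{bo,mr,se}. Let $F$ be a totally real number field, $B$ a quaternion algebra over $F$ which splits at exactly one real place, and $\cO$ a maximal order of $B$. Let $B^1$ and $\cO^1$ be the groups of elements of reduced norm $1$. Through the split real place, $\cO^1$ maps onto a lattice $P\cO^1$. A lattice is \emph{arithmetic} if some conjugate of it is commensurable with such a $P\cO^1$. We always replace it by that conjugate.

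\begin{result}\cite[Chapter IX]{marg}\label{margulis}
The commensurator of a non-arithmetic lattice is a lattice.
\end{result}

From now on, $\pp$ runs over the finite primes of $F$ at which $B$ splits, and $q_\pp$ is the norm of $\pp$. The group $PGL(2,F_\pp)$ acts on a regular tree $\cT_\pp$ of valency $q_\pp+1$, whose edges are given length $1$. The order $\cO$ determines a vertex $o_\pp$. The group $SL(2,F_\pp)$ acts without inverting edges, and it is transitive on the vertices at even distance from $o_\pp$. Its stabilizer of any vertex is transitive on each sphere about that vertex.

By a \emph{position} we mean a family $x=(x_\pp)$, where each $x_\pp$ is a vertex or the midpoint of an edge of $\cT_\pp$, and $x_\pp=o_\pp$ for all but finitely many $\pp$.

\begin{result}\cite{bo}\label{borel}
The commensurator $\cC$ of $P\cO^1$ in $PSL(2,\RR)$ is the image of the elements of $B$ with positive determinant at the split real place. It acts on the set of positions. Each stabilizer $\cC_x$ is a lattice commensurable with $P\cO^1$, and every lattice commensurable with $P\cO^1$ fixes a position.
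\end{result}

\begin{result}[Strong approximation, {see \cite[Section 7.7]{mr}}]\label{sa}
For a finite set $\Sigma$ of primes $\pp$, the elements of $B^1$ that lie in the completion of $\cO$ at every finite prime outside $\Sigma$ are dense in $\prod_{\pp\in\Sigma}SL(2,F_\pp)$. In particular, $\cO^1$ is dense in the product of the stabilizers of the vertices $o_\pp$ with $\pp\in\Sigma$.
\end{result}

\begin{result}\cite{tak}\label{takeuchi}
The triangle groups $(2,3,7)$ and $(2,3,8)$ are arithmetic. For the former, $F=\mathbb Q(\cos(2\pi/7))$. For the latter, $F=\mathbb Q(\sqrt2)$ and $B$ is ramified at the prime over $2$. Hence, in both cases, $q_\pp\ge7$ for every $\pp$.
\end{result}

\subsection{Preliminary results on compact subgroups of $PGL(2,K)$}
For an automorphism $t$ of a tree, let $\ell(t)$ be the minimum of $\dist(z,tz)$ over all points $z$ of the tree, and let $\Min(t)$ be the subtree on which it is attained.

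\begin{result}\cite[Section 1]{cm}\label{trees}
We have $\dist(z,tz)=\ell(t)+2\dist(z,\Min(t))$ and $\ell(t^k)=k\ell(t)$ for $k\ge 1$. If $\Min(t)$ and $\Min(t')$ are disjoint, then
\[
\ell(tt')=\ell(t)+\ell(t')+2\dist(\Min(t),\Min(t')).
\]
Finitely many subtrees that meet pairwise have a common point.
\end{result}

Let $K$ be a finite extension of a field $\mathbb Q_p$ with residue field of order $q$. Let $G=PGL(2,K)$, let $\cT$ be its tree, and let $\vol$ be a Haar measure on the unimodular group $G$. Fix compact open subgroups $U,V$ of $G$ such that
\[
E=\{\gamma\in G\mid \gamma V\gamma^{-1}\le U\}
\]
is not empty. Put $m=\vol(U)/\vol(V)$, $L=\log_qm$, and $n=\lfloor L\rfloor$.

\begin{lemma}\label{scale}
If $t,t'\in E^{-1}E$, then $\ell(t)\le L$ and $\ell(tt')\le 2L$.
\end{lemma}
\begin{proof}
Let $t=\gamma^{-1}\gamma'$ with $\gamma,\gamma'\in E$. Both $V$ and $tVt^{-1}$ lie in $\gamma^{-1}U\gamma$. Hence $VtV\subseteq\gamma^{-1}U\gamma t$, so $VtV$ is a union of at most $m$ left cosets of $V$. For a product $w$ of $k$ elements of $E^{-1}E$, this yields $\vol(VwV)\le m^k\vol(V)$.

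Let $W$ be the stabilizer in $G$ of a vertex $o$. Since $W$ is transitive on the spheres about $o$,
\[
q^{\dist(o,wo)}\vol(W)\le\vol(WwW)\le[W:W\cap V]^2\vol(VwV).
\]
Thus $\ell(w)\le kL+c$ with $c$ independent of $k$ and $w$. Apply this to the powers of $t$ and of $tt'$, and let the exponent tend to infinity.
\end{proof}

\begin{lemma}\label{centre}
There exist $a,b\in\cT$ with $\dist(\gamma a,b)\le n/2$ for all $\gamma\in E$. For even $n$, they are two vertices or two midpoints. For odd $n$, one is a vertex and the other a midpoint.
\end{lemma}
\begin{proof}
For $t\in E^{-1}E$, let $A_t=\{z\in\cT\mid\dist(z,tz)\le L\}$. This is the closed neighbourhood of $\Min(t)$ of radius $(L-\ell(t))/2\ge0$. If $A_t$ and $A_{t'}$ were disjoint, Result \ref{trees} would give $\ell(tt')>2L$, contradicting Lemma \ref{scale}. So any finitely many of the $A_t$ have a common point.

The set $E^{-1}E$ contains $V$, and hence non-trivial upper and lower unitriangular elements. For these two elements, the sets $A_t$ are horoballs at two different ends of $\cT$, and their intersection is compact. Therefore some point $z$ lies in every $A_t$. The set $Ez$ has diameter at most $L$, so there is $z'\in\cT$ with $\dist(\gamma z,z')\le L/2<(n+1)/2$ for all $\gamma\in E$.

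Each of $z,z'$ lies on a half-edge, whose ends are a vertex and a midpoint. There are two ways to choose one end $a$ of the first half-edge and one end $b$ of the second so that they have the required types. The two values of $\dist(a,z)+\dist(b,z')$ add up to $1$. Take the choice whose value is at most $1/2$. Then $\dist(\gamma a,b)<n/2+1$. Since $\dist(\gamma a,b)\equiv n/2\pmod 1$, the claim follows.
\end{proof}

A \emph{transporter} is a set of the form $\{\gamma\in G\mid\gamma y=y'\}$, where $y,y'$ are vertices or midpoints.

\begin{proposition}\label{local}
The set $E$ is covered by $\nu\le m$ transporters. If $q\ge7$, then $\nu$ can be chosen so that either $\nu=1$ or $\nu<m/2$.
\end{proposition}
\begin{proof}
Take $a,b$ from Lemma \ref{centre}, and let $\gamma\in E$.

Let $n=2k+1$. If $a$ is a vertex, then $\gamma a$ is one of the $2(1+q+\dots+q^k)$ vertices within distance $n/2$ of $b$. If $b$ is a vertex, the same count applies to $\gamma^{-1}b$.

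Let $n=2k$. The number of possibilities for $\gamma a$ is at most $1+(q+1)(q^k-1)/(q-1)$ for two vertices, and at most $1+2q(q^k-1)/(q-1)$ for two midpoints. For two midpoints and $k=1$, four transporters are enough, since $\gamma$ takes one of the ends of the edge through $a$ to one of the ends of the edge through $b$.

Therefore we may take $\nu=1$ for $n=0$, $\nu=2$ for $n=1$, $\nu\le q+2$ for $n=2$, and $\nu<4q^{\lfloor n/2\rfloor}\le4q^{n-2}$ for $n\ge3$. In each case $\nu\le q^n\le m$. If $q\ge7$ and $n\ge1$, then $\nu<q^n/2$.
\end{proof}

\section{Case $r=0$}
Assume that an unramified map $\cX\to\cY$ exists. By \eqref{rh}, all such maps have degree $d=(g-1)/(h-1)$. After conjugating $\Gamma_\cX$, we may assume $\Gamma_\cX\le\Gamma_\cY$. Then $S$ contains $\Gamma_\cY$ and lies in the commensurator of $\Gamma_\cY$.

\begin{proposition}\label{global}
The set $S$ is covered by $\nu\le d$ cosets $\Lambda_i\beta_i$ of lattices commensurable with $\Gamma_\cY$. If $\Gamma_\cY$ is not arithmetic, we can take $\nu=1$. If it is arithmetic and $q_\pp\ge7$ for all $\pp$, we can take either $\nu=1$ or $\nu<d/2$.
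\end{proposition}
\begin{proof}
The non-arithmetic case follows from Result \ref{margulis}. Let $\Gamma_\cY$ be arithmetic. It is finitely generated, and $S$ consists of finitely many of its cosets. Hence there is a finite set $\Sigma=\{\pp_1,\dots,\pp_s\}$ such that every element of $S$ fixes $o_\pp$ for all $\pp\notin\Sigma$.

Put $G_i=PGL(2,F_{\pp_i})$ and $H=G_1\times\dots\times G_s$. Let $U$ and $V$ be the closures of $\Gamma_\cY$ and $\Gamma_\cX$ in $H$. Both lattices are commensurable with $P\cO^1$, and $SL(2,F_{\pp_i})\to G_i$ is an open map. So $U$ and $V$ are compact and open by Result \ref{sa}. For $\gamma\in S$, the group $\gamma V\gamma^{-1}$ has index at most $d$ in $U$.

The groups $U$ and $V$ need not be direct products, so we filter them. Let $H_i=G_i\times\dots\times G_s$, a normal subgroup of $H$. Let $U_i$ and $V_i$ be the projections of $U\cap H_i$ and $V\cap H_i$ to $G_i$. They are compact open subgroups, and their construction commutes with conjugation. Thus, if $\gamma\in S$ has components $\gamma_i\in G_i$, then $\gamma_iV_i\gamma_i^{-1}\le U_i$. The index is $m_i=\vol(U_i)/\vol(V_i)$, which does not depend on $\gamma$. Since the index is multiplicative along the filtration,
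\[
m_1\cdots m_s=[U:\gamma V\gamma^{-1}]\le d.
\]

By Proposition \ref{local}, the image of $S$ in $G_i$ is covered by $\nu_i\le m_i$ transporters. Choosing one transporter for each $i$, we cover $S$ by at most $\nu_1\cdots\nu_s\le d$ sets of the form $\{\gamma\in\cC\mid\gamma x=x'\}$, with positions $x,x'$. Such a set is either empty or a coset $\cC_{x'}\beta$, and $\cC_{x'}$ is a lattice commensurable with $\Gamma_\cY$ by Result \ref{borel}. If all $q_\pp\ge7$, then either every $\nu_i$ equals $1$, or $\nu_i<m_i/2$ for some $i$. This gives the last claim.
\end{proof}

\begin{theorem}\label{main}
There are at most $84(g-1)$ unramified maps $\cX\to\cY$, with equality if and only if $\cX$ and $\cY$ are isomorphic Hurwitz curves. If $g>h$, then
\[
N(\cX,\cY)\le42(g-1),
\]
with equality if and only if $\cX$ is an unramified double cover of $\cY$ and at least one of the two curves is a Hurwitz curve.
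\end{theorem}
\begin{proof}
We may assume $N>0$. For $d=1$ the claim is Hurwitz's theorem. Let $d\ge2$, and take the cosets from Proposition \ref{global}. If every $\Lambda_i$ has area greater than $2\pi/21$, then Lemma \ref{cosets} gives $N<42(h-1)d=42(g-1)$.

Otherwise, Results \ref{areas} and \ref{takeuchi} show that $\Gamma_\cY$ is arithmetic with $q_\pp\ge7$ for all $\pp$. Then $\nu=1$ or $\nu<d/2$, whence
\[
N\le84(h-1)\nu\le42(h-1)d=42(g-1).
\]
Equality forces $\nu=1$ and $d=2$, and it forces $S$ to be a whole coset of a triangle group $\Lambda$ of type $(2,3,7)$. As $1\in S$, we have $S=\Lambda$. So the normal closure of $\Gamma_\cX$ in $\Lambda$ lies between $\Gamma_\cX$ and $\Gamma_\cY$, and it equals one of them because $d=2$. The corresponding curve is a Hurwitz curve.

Conversely, let $f\colon\cX\to\cY$ be an unramified double cover. Composing $f$ with the automorphisms of $\cY$ gives $|\aut(\cY)|$ maps, and composing it with those of $\cX$ gives $|\aut(\cX)|/2$ maps. If one of the curves is a Hurwitz curve, the corresponding number is $42(g-1)$.
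\end{proof}

\begin{rem}
For $g=2h-1$, every map $\cX\to\cY$ is unramified by \eqref{rh}. So $42(g-1)$ bounds the number of all maps for these genera. Every curve of genus $h$ has unramified double covers, and hence the bound is attained for infinitely many $h$ by \cite{mac}.
\end{rem}

The next theorem also uses the classical uniqueness of hyperbolic metrics with prescribed cone points \cite{hei}.

\begin{theorem}\label{divisor}
Let $R\ne0$ be an effective divisor on $\cX$. Fewer than $42(g-1)$ maps $\cX\to\cY$ have ramification divisor $R$.
\end{theorem}
\begin{proof}
Let $f_0$ be such a map. Its lift $\tilde f_0\colon\HH\to\HH$ is equivariant for a homomorphism $\Gamma_\cX\to\Gamma_\cY$, whose image $\Gamma_\cZ$ has finite index. Hence $f_0$ is the composition of a map $\phi\colon\cX\to\cZ=\Gamma_\cZ\backslash\HH$ with an unramified map. Since $R_\phi=R\neq0$, we have $\deg\phi\ge2$, and the genus $g'$ of $\cZ$ satisfies $2(g'-1)<g-1$.

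Let $f$ be any map with $R_f=R$. The function $v=u_f-u_{f_0}$ is smooth, and $v\Delta v=v(J_f-J_{f_0})\ge0$ by \eqref{liouville}. Integration by parts shows that $v$ is constant, so $J_f=J_{f_0}$. Therefore a lift of $f$ equals $\gamma\circ\tilde f_0$ for some $\gamma\in PSL(2,\RR)$, first near an unramified point and then everywhere by analytic continuation. Equivariance gives $\gamma\Gamma_\cZ\gamma^{-1}\le\Gamma_\cY$. Thus $f$ is the composition of $\phi$ with an unramified map $\cZ\to\cY$. By Theorem \ref{main}, there are at most $84(g'-1)<42(g-1)$ of these.
\end{proof}

\section{Maps with few ramification points}\label{few}
We first show that $J_f$ is determined, up to a small error, by the approximate location of the points of $R_f$. Then we bound the number of maps with nearly the same $J_f$.

\begin{lemma}\label{classes}
Let $0<\varepsilon<1$. The maps $\cX\to\cY$ of total ramification $r$ can be divided into at most $(g/\varepsilon)^{Cr}$ classes, with $C$ an absolute constant, such that $\int_\cX|J_f-J_{f'}|\le\varepsilon$ whenever $f,f'$ are in the same class.
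\end{lemma}
\begin{proof}
All implied constants in this proof are absolute. Let $\tau=c\varepsilon/g$ with a small constant $c>0$. By the collar theorem \cite[Chapter 4]{bu}, there are at most $3g-3$ simple closed geodesics of length less than $\tau$. They lie in disjoint annuli, each bounded by two equidistant curves of length $\tau$. These annuli have total area $O(g\tau)$. On their complement $\cX_0$, the injectivity radius is at least a constant times $\tau$.

Let $\chi$ be the characteristic function of $\cX_0$. The operator $\chi-\Delta$ is positive definite and satisfies the maximum principle. For $P\in\cX$, let $G_P$ be the solution of $(\chi-\Delta)G_P=2\pi\delta_P$. By duality,
\begin{equation}\label{dual}
\int_\cX\chi\,|G_P-G_{P'}|=2\pi\sup_\varphi|\varphi(P)-\varphi(P')|,
\end{equation}
where $\varphi$ runs over the solutions of $(\chi-\Delta)\varphi=\chi\psi$ with $|\psi|\le1$. The maximum principle gives $|\varphi|\le1$, and hence $|\Delta\varphi|\le2$. The interior gradient estimate on $\HH$ then gives $|\nabla\varphi|=O(1)$. Also, $\varphi$ is harmonic on the annuli.

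\subsubsection*{Step 1} We divide $\cX$ into $O(g/\tau^2)$ pieces, on each of which every such $\varphi$ varies by $O(\tau)$. By an area count, $\cX_0$ splits into $O(g/\tau^2)$ sets of diameter at most $\tau$. Each annulus is conformally a cylinder $(0,l)\times\RR/2\pi\mathbb Z$, in which a band of width $1$ has hyperbolic diameter $O(\tau)$. Cut the part within distance $\log(1/\tau)$ of the two ends of the cylinder into such bands. On the remaining part, the Fourier expansion shows that $\varphi$ differs by $O(\tau)$ from its circular mean. This mean is an affine function on $(0,l)$ bounded by $1$. So it is enough to cut the remaining part into $\lceil1/\tau\rceil$ equal bands.

Order the $r$ points of each divisor $R_f$, repeated according to multiplicity. Put two maps in the same class if corresponding points lie in the same piece. This gives at most $(g/\varepsilon)^{Cr}$ classes.

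\subsubsection*{Step 2} We use the $L^1$ argument of Brezis and Strauss \cite{bs}. Let $f,f'$ be in the same class, with ramification points $P_i$ and $P_i'$. Put $Q=\sum_i(G_{P_i}-G_{P_i'})$. By \eqref{dual}, $\int\chi|Q|=O(r\tau)$. By \eqref{liouville}, the function $v=u_f-u_{f'}+Q$ satisfies
\[
\Delta v=J_f-J_{f'}+\chi Q\in L^2(\cX).
\]
Approximating the sign function by smooth increasing odd functions and integrating by parts, we get $\int\sgn(v)\Delta v\le0$. Hence
\[
\int\sgn(v)(J_f-J_{f'})\le\int\chi|Q|.
\]
The integrand on the left equals $|J_f-J_{f'}|$ wherever $v$ and $u_f-u_{f'}$ have the same sign. Elsewhere $|u_f-u_{f'}|\le|Q|$, so $|J_f-J_{f'}|\le\min(1,2|Q|)$, because $u_f,u_{f'}\le0$. Therefore
\[
\int|J_f-J_{f'}|\le5\int\chi|Q|+2\area(\cX\setminus\cX_0)=O(g\tau).
\]
This is at most $\varepsilon$ when $c$ is small enough.
\end{proof}

\begin{lemma}\label{rigid}
There is a constant $A$, depending only on $\cY$, with the following property. If $f\colon\cX\to\cY$ has degree $d$ and total ramification $r$, then at most $g^{A(r+1)}$ maps $f'$ of degree $d$ satisfy $\int_\cX|J_f-J_{f'}|\le g^{-A}$.
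\end{lemma}
\begin{proof}
All constants in this proof depend only on $\cY$. As $g\ge2$, constant factors can be absorbed into powers of $g$. We use three small parameters, chosen in this order: a constant $\eta_0$, and two negative powers $\delta$ and $\varepsilon$ of $g$. Call a map $f'$ of degree $d$ \emph{admissible} if $\int|J_f-J_{f'}|\le\varepsilon$.

\subsubsection*{Step 1} We remove the branch points of $f$. Put $\eta=\eta_0/g$, and take the closed discs of radius $\eta$ about the branch points in $\cY$. As long as two discs meet, replace them by a disc containing both, whose radius is the sum of their radii. This ends with disjoint embedded discs of total radius at most $2\eta_0$. Let $\cY^\circ$ be the complement of their interiors, and let $\cX^\circ=f^{-1}(\cY^\circ)$.

By the Riemann--Hurwitz formula, a component of the preimage of a disc with $k$ boundary circles carries ramification at least $2(k-1)$. Since $\cX$ is connected, $\cX^\circ$ has at most $r+1$ components. The same holds for the unit tangent bundle $Z$ of $\cX$ over $\cX^\circ$.

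\subsubsection*{Step 2} We show that an admissible $f'$ differs from $f$ locally by an approximate isometry. Let $P\in\cX^\circ$. Then $f$ has an inverse branch through $P$ on the open disc of radius $\eta$ about $f(P)$. Write $\sigma=f'\circ f^{-1}$ in Poincar\'e disc coordinates centred at $f(P)$ and $f'(P)$, and put
\[
\lambda=\frac{|\sigma'|^2}{(1-|\sigma|^2)^2},\qquad \psi=\lambda-\frac1{(1-|z|^2)^2}.
\]
The Euclidean integral of $|\psi|$ over $|z|<\eta/3$ is at most $\varepsilon$. We take $\varepsilon\le(\eta/8)^4$. As $\lambda$ is subharmonic, it is bounded by an absolute constant on $|z|\le\eta/4$. There $\sigma'=O(1)$ and $\sigma=O(\eta)$. By Cauchy's estimates, the second derivatives of $\psi$ are $O(\eta^{-2})$ on $|z|\le\eta/8$. Taylor's formula on the disc of radius $s=\varepsilon^{1/4}$ now gives
\[
|\psi(0)|+s|\nabla\psi(0)|=O(\varepsilon s^{-2}+s^2\eta^{-2}).
\]
Put $\varepsilon_1=\varepsilon^{1/4}\eta^{-2}$, which we also take to be small. Since $\psi(0)=|\sigma'(0)|^2-1$ and $\partial_z\psi(0)=\sigma''(0)\overline{\sigma'(0)}$, we obtain
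\begin{equation}\label{jet}
|\sigma'(0)|=1+O(\varepsilon_1),\qquad\sigma''(0)=O(\varepsilon_1).
\end{equation}

The unit tangent bundle of $\cY$ is $M=\Gamma_\cY\backslash PSL(2,\RR)$. By \eqref{jet}, $f'$ is unramified on $\cX^\circ$, so its normalized differential is a map $\Phi_{f'}\colon Z\to M$. We measure lengths on $Z$ by pulling back a left invariant metric through $\Phi_f$. The $2$-jet of $\sigma$ is within $O(\varepsilon_1)$ of that of a rotation. Hence the pull-backs of the left Maurer--Cartan form by $\Phi_f$ and by $\Phi_{f'}$ differ by $O(\varepsilon_1)$.

Integrating the pulled back form along a path from $z_0$ to $z_1$ in $Z$ gives a matrix $a_{f'}\in SL(2,\RR)$ with $\Phi_{f'}(z_1)=\Phi_{f'}(z_0)a_{f'}$. For a path of length $O(\log g)$, Gronwall's inequality gives
\begin{equation}\label{gron}
\|a_f\|\le g^{C_1},\qquad\|a_{f'}-a_f\|\le\varepsilon_1g^{C_1}.
\end{equation}

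\subsubsection*{Step 3} We show that through every $z\in Z$ there are two loops of length $O(\log g)$, whose matrices $a=a_f$ and $b=b_f$ have the following property. For $\gamma\in SL(2,\RR)$ in a fixed small neighbourhood of $1$,
\begin{equation}\label{comm}
\|\gamma-1\|\le g^{C_2}\bigl(\|a\gamma-\gamma a\|+\|b\gamma-\gamma b\|\bigr).
\end{equation}

Fix $s_1,s_2\in\Gamma_\cY$ generating a free group of rank $2$. Write $\Phi_f(z)=\Gamma_\cY\beta$ with $\beta$ in a fixed compact set. Join $\beta$ to $s_i\beta$ by a path over a geodesic, making detours along the boundaries of the removed discs. This gives two loops of bounded length in $M$ that lie over $\cY^\circ$, with matrices $\pm\beta^{-1}s_i\beta$.

The free group on these two loops acts on the $d$ points of the fibre of $\Phi_f$ through $z$. Choose $k=O(\log g)$ with $3^k>d(4k+1)$. More than $4k+1$ words of length at most $k$ take $z$ to the same point. So more than $4k+1$ words of length at most $2k$ fix $z$. A cyclic subgroup of a free group has at most $4k+1$ elements of length at most $2k$. Hence two of these words do not commute, and we take their lifts at $z$ as our loops.

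Modulo sign, the commutator $[a,b]$ is conjugate to a non-trivial element of $\Gamma_\cY$. Since $\cY$ is compact, $|\tr[a,b]-2|$ is bounded below. The Gram determinant of $1,a,b,ab$ for the trace form is $-(\tr[a,b]-2)^2$; see \cite[Section 1.2]{mr}. Therefore each matrix unit is a linear combination of $1,a,b,ab$ with coefficients bounded by a power of $g$. This bounds the commutators of $\gamma$ with the matrix units, and hence the distance from $\gamma$ to a scalar matrix. As $\det\gamma=1$ and $\gamma$ is near $1$, \eqref{comm} follows.

\subsubsection*{Step 4} Let $f_1,f_2$ be admissible. Let $\Omega$ be the set of all $z\in Z$ such that $\Phi_{f_2}(z)=\Phi_{f_1}(z)\gamma$ for some $\gamma$ with $\|\gamma-1\|\le\delta$. We show that the closed set $\Omega$ is also open.

Take $z\in\Omega$ and the first loop from Step 3. Since it is a loop, $\Phi_{f_i}(z)a_{f_i}=\Phi_{f_i}(z)$ for $i=1,2$. Thus
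\[
\Phi_{f_1}(z)\gamma=\Phi_{f_1}(z)\,a_{f_1}^{-1}\gamma a_{f_2}.
\]
By \eqref{gron}, $a_{f_1}^{-1}\gamma a_{f_2}$ is within $O((\delta+\varepsilon_1)g^{2C_1})$ of $1$. As $M$ is compact, there is a neighbourhood of $1$ on which $\gamma\mapsto\xi\gamma$ is injective for every $\xi\in M$. Choose $\delta$ such that $\delta g^{2C_1}$ is small enough, and require $\varepsilon_1\le\delta$. Then $a_{f_1}\gamma=\gamma a_{f_2}$, whence $\|a\gamma-\gamma a\|=O(\varepsilon_1g^{C_1})$. The same holds for $b$. Now \eqref{comm} gives $\|\gamma-1\|=O(\varepsilon_1g^{C_1+C_2})$. We choose $\varepsilon$ so that this is at most $\delta/2$. Then $\Omega$ is open.

\subsubsection*{Step 5} Pick one point in each component of $Z$. Divide $M$ into $O(\delta^{-3})$ cells, such that any two points in a cell differ by some $\gamma$ with $\|\gamma-1\|\le\delta$. To each admissible $f'$, assign the cells containing the images of the chosen points under $\Phi_{f'}$. The number of possible assignments is $g^{O(r+1)}$.

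If $f_1$ and $f_2$ have the same assignment, then $\Omega=Z$ by Step 4. Together with \eqref{jet}, this shows that $\cX^\circ$ contributes $O(d\delta^2)$ to $\sum_j\|f_1^*\omega_j-f_2^*\omega_j\|^2$. The rest of $\cX$ contributes
\[
O\Bigl(\int_{\cX\setminus\cX^\circ}(J_{f_1}+J_{f_2})\Bigr)=O(d\eta_0^2+\varepsilon).
\]
The implied constants here do not depend on $\eta_0$. For small $\eta_0,\delta,\varepsilon$ the sum is less than $2d$, and Result \ref{lef} gives $f_1=f_2$.
\end{proof}

Apply Lemma \ref{classes} with $\varepsilon=g^{-A}$, and then Lemma \ref{rigid} to each class. Summing over the values $0,\dots,r$ of the total ramification, we arrive at the following theorem.

\begin{theorem}\label{poly}
For every $\cY$ there is a constant $C$ such that, for every curve $\cX$ of genus $g\ge 2$ and every $r\ge0$, at most $g^{C(r+1)}$ maps $\cX\to\cY$ have total ramification at most $r$.
\end{theorem}

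\section{Unramified maps onto a fixed curve}
If $\Gamma_\cY$ is not arithmetic, then $N(\cX,\cY)\le84(h-1)$ for every $\cX$, by Proposition \ref{global} and Lemma \ref{cosets}. For arithmetic curves, $N(\cX,\cY)$ can grow with $g$.

\begin{theorem}\label{third}
For every $\cY$ and $\varepsilon>0$ there is a constant $C$ such that $N(\cX,\cY)\le Cg^{1/3+\varepsilon}$ for all $\cX$.
\end{theorem}
\begin{proof}
We may assume that $\Gamma_\cY$ is arithmetic and contains $\Gamma_\cX$ with index $d$. Implied constants depend only on $\cY$. Let $x$ be a position fixed by $\Gamma_\cY$. For $\gamma\in S$, the position $\gamma^{-1}x$ is fixed by $\Gamma_\cX$, and it arises from at most $[\cC_x:\Gamma_\cY]$ cosets $\Gamma_\cY\gamma$. So it is enough to bound the number of positions fixed by $\Gamma_\cX$.

Let $\Gamma^1$ be the preimage of $\Gamma_\cX$ in $\cO^1$; its index is $O(d)$. Let $\cF_\pp$ be the subtree of $\cT_\pp$ fixed by $\Gamma^1$. It contains $o_\pp$. In $SL(2,F_\pp)$, let $m_\pp$ be the index of the pointwise stabilizer of $\cF_\pp$ in the stabilizer of $o_\pp$. By Result \ref{sa},
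\begin{equation}\label{prod}
\prod_\pp m_\pp=O(d).
\end{equation}

Fix $\pp$ with $\cF_\pp\ne\{o_\pp\}$, and write $q=q_\pp$. A vertex of $\cF_\pp$ at distance $k\ge1$ from $o_\pp$ gives $m_\pp\ge(q+1)q^{k-1}$. Hence $m_\pp>q$, and a longest path in $\cF_\pp$ has length $l\le2\log_2m_\pp$. Let $j$ be the largest distance from a vertex of $\cF_\pp$ to this path. Then $\cF_\pp$ has at most $(l+1)q^j$ vertices.

Let $j\ge1$. Since the path is longest, $\cF_\pp$ contains three segments of length $j$ that leave one vertex $y$ in different directions. Let $\mathfrak o$ be the valuation ring of $F_\pp$. In a suitable basis, the stabilizer of $y$ is $SL(2,\mathfrak o)$, and the far ends of these segments correspond to the submodules of $(\mathfrak o/\pp^j)^2$ spanned by $(1,0)$, $(0,1)$ and $(1,1)$. A matrix fixing all three is congruent modulo $\pp^j$ to a scalar whose square is $1$. There are at most $2|\mathfrak o/2\mathfrak o|=O(1)$ such scalars, while $|SL(2,\mathfrak o/\pp^j)|\ge q^{3j}/2$. All vertex stabilizers in $SL(2,F_\pp)$ have the same Haar measure, so $q^{3j}=O(m_\pp)$. This also holds for $j=0$.

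Therefore $\cF_\pp$ contains $O(m_\pp^{1/3}\log m_\pp)$ vertices and midpoints. This number is at most $m_\pp^{1/3+\varepsilon}$ unless $m_\pp$ is bounded in terms of $\cY$ and $\varepsilon$. As $q_\pp<m_\pp$, the exception concerns only boundedly many primes. Multiplying over all $\pp$ and using \eqref{prod}, we obtain the claim.
\end{proof}

The exponent $1/3$ is attained by an infinite family over every congruence curve, for instance over the Klein quartic. Compare the dessins constructed in \cite{gtw}.

\begin{example}\label{congr}
For a non-zero ideal $\nn$ of $F$, let $\cO^1(\nn)$ consist of the elements of $\cO^1$ congruent to $1$ modulo $\nn\cO$. Assume that $\Gamma_\cY$ contains the image of $\cO^1(\nn)$. Choose $\pp\nmid\nn$ such that $\Gamma_\cY$ fixes $o_\pp$, and write $q=q_\pp$. For even $j\ge2$, let $\cX_j$ be the curve uniformized by the image of $\cO^1(\nn\pp^j)$. Its genus $g_j$ is $O(q^{3j})$.

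Let $y$ be a vertex at distance $j$ from $o_\pp$. By Result \ref{sa}, there is $\gamma\in B^1$ with $\gamma y=o_\pp$ that lies in the completion of $\cO$ at every other finite prime. Since $\cO^1(\nn\pp^j)$ fixes $y$, we have $\gamma\cO^1(\nn\pp^j)\gamma^{-1}\le\cO^1(\nn)$. So $\gamma$ gives an unramified map $\cX_j\to\cY$. The coset $\Gamma_\cY\gamma$ determines $y=\gamma^{-1}o_\pp$. Hence
\[
N(\cX_j,\cY)\ge(q+1)q^{j-1}\ge c\,g_j^{1/3}
\]
with $c>0$ independent of $j$.
\end{example}

\section{Uniformly ramified maps onto variable curves}\label{severi}
A map from $\cX$ onto a curve of any genus is \emph{uniformly ramified} if the ramification index is constant on each fibre. Its composition with $\HH\to\cX$ is then the universal covering of an orbifold. Up to isomorphism of the target, such maps therefore correspond to the lattices containing $\Gamma_\cX$. Logarithms in this section are to base $2$.

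The following lemma is a relative version of a subgroup count in \cite{bps}.

\begin{lemma}\label{sub}
If $\Gamma$ has index $n$ in a group $\Lambda$, then at most $2n^2\,2^{(\log n)^2/4}$ subgroups lie between them.
\end{lemma}
\begin{proof}
Fix $m\le n$, and let $\Gamma\le H\le\Lambda$ with $[H:\Gamma]=m$. Build $H$ from $\Gamma$ by adjoining cosets of $\Gamma$ one at a time. Choose each uniformly among the cosets in $H$ that lie outside the group generated so far. There are at least $m/2$ choices at each step, and at most $\log m$ steps. So each outcome of length $k$ has probability at most $(2/m)^k$.

There are at most $n^k$ sequences of $k$ cosets in $\Lambda$, and each outcome determines $H$. Summing the probabilities over all $H$ shows that the number of such $H$ is at most
\[
\sum_{0\le k\le\log m}(2n/m)^k\le2m\,2^{\log(n/m)\log m}\le2n\,2^{(\log n)^2/4}.
\]
Summation over $m$ gives the claim.
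\end{proof}

\begin{theorem}\label{sev}
Let $n=84(g-1)$. Up to isomorphism of the target, the number of uniformly ramified maps from $\cX$ is at most
\[
2n^5\,2^{(\log n)^2/4}=2^{(1/4+o(1))(\log g)^2}.
\]
\end{theorem}
\begin{proof}
By Result \ref{areas}, $\Gamma_\cX$ has index at most $n$ in every lattice containing it. In the non-arithmetic case, apply Lemma \ref{sub} to the commensurator. In the arithmetic case, by Result \ref{borel} and Lemma \ref{sub}, it is enough to show that $\Gamma_\cX$ fixes at most $n^3$ positions.

The fixed set of $\Gamma_\cX$ in $\cT_\pp$ is either a single midpoint, or a subtree made of vertices and whole edges. Choose a fixed position $x$ in which $x_\pp$ is a vertex whenever possible. Suppose that $\Gamma_\cX$ fixes a vertex $y_\pp$ at distance $k_\pp\ge1$ from $x_\pp$, for each $\pp$ in a finite set. The sphere about $x_\pp$ through $y_\pp$ has $s_\pp=(q_\pp+1)q_\pp^{k_\pp-1}\ge3$ vertices. By Result \ref{sa}, $\cC_x$ is transitive on the product of these spheres. Hence $\prod s_\pp\le[\cC_x:\Gamma_\cX]\le n$.

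So all the fixed sets are bounded, and only finitely many have more than one point. Take all these primes, with each $k_\pp$ as large as possible. The ball of radius $k_\pp$ contains at most $1+4s_\pp\le s_\pp^3$ vertices and midpoints. Thus $\Gamma_\cX$ fixes at most $\prod s_\pp^3\le n^3$ positions.
\end{proof}

The abelian covers used by Kani \cite{ka} show that the constant $1/4$ is best possible, even for unramified maps.

\begin{example}
Let $\cX$ be the maximal unramified elementary abelian $2$-cover of a curve of genus $t\ge2$. Then $g-1=4^t(t-1)$, and the Galois group $C_2^{2t}$ has at least $2^{t^2}$ subgroups of order $2^t$. They give at least $2^{(1/4-o(1))(\log g)^2}$ inequivalent unramified maps from $\cX$ onto curves of genus at least $2$.
\end{example}

\end{document}
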